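\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\OLA}{\mathcal{OLA}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\mathbf S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
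\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sli}{\mathfrak{sl}(\infty)}
\newcommand{\oi}{\mathfrak{o}(\infty)}
\newcommand{\spi}{\mathfrak{sp}(\infty)}

\begin{document}

\title[Coinvariants and the large annihilator category $\cO$]
{Coinvariants and the large annihilator category $\cO$ for $\sli$, $\oi$, $\spi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penkov and Serganova proved that the large annihilator category $\OLA$ of
$\sli$, $\oi$ or $\spi$ is a highest weight category, and they found the
multiplicities in its standard and injective objects. We give a short proof of
this theorem which uses only classical facts about finite-dimensional Lie
algebras. It rests on two observations. A functor of coinvariants from $\OLA$ to
a summand of an ordinary category $\cO$ is exact, and a standard object is a union
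of submodules which, over a Levi subalgebra, are direct sums of parabolic Verma
modules. We also reprove that the category attached to any other splitting Borel
subalgebra embeds into $\OLA$.
\end{abstract}

\maketitle

\noindent{\footnotesize 2020 AMS Subject classification: Primary 17B65, 17B10}\\
{\footnotesize Keywords: finitary Lie algebra, large annihilator condition,
highest weight category, coinvariants, BGG reciprocity, classical invariant theory.}

\section{Introduction}

Let $\fg$ be one of the finitary Lie algebras $\sli$, $\oi$, $\spi$. The tensor
modules over $\fg$ have finite length but are in general not semisimple
\cite{PStyr}. In \cite{DPS} they are characterized, among integrable modules of
finite length, by the large annihilator condition: each vector is killed by all
matrices supported away from some finite set of indices. Replacing integrability
by the usual conditions of the BGG category $\cO$, Penkov and Serganova \cite{PS}
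obtained a category $\OLA$. Their main result is that $\OLA$ is a highest weight
category in the sense of \cite{CPS}. Its indecomposable injectives satisfy a BGG
reciprocity, and the multiplicities in its standard objects are given by
Kazhdan--Lusztig multiplicities and Kostka numbers.

The proof in \cite{PS} builds on the theory of tensor modules from \cite{DPS} and
on the injective hulls in the infinite-rank category $\bar\cO$ of \cite{N}. It
proceeds through several vanishing results for extension groups, a canonical
filtration by degree, and a computation of the layers of this filtration on
standard objects. Zadunaisky \cite{Z} has extended the theorem to a family of
categories of $\mathfrak{gl}(\infty)$-modules. His approach also passes through
$\bar\cO$, and it requires a long computation for the standard objects.

Here we prove the theorem of \cite{PS}, stated in full as Theorem \ref{main},
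without these tools. In Section 3 we take coinvariants with respect to a
nilradical whose Levi subalgebra has finitely many roots, and project to a
suitable central character. The resulting functor is exact, for the same reason
that a dominant Verma module is projective. In Section 4 this functor counts
simple constituents, and in Section 5 its right adjoint carries the classical
injective hulls, together with their dual Verma flags, to $\OLA$. The
multiplicities in a standard object then follow from a single isomorphism of
modules over a Levi subalgebra, supplied by Weyl's invariant theory. Section 6 is
independent of Sections 3--5 and treats other Borel subalgebras. We do not discuss
the results of \cite{PS} on primitive ideals, or the more general categories of
\cite{Z}.

Let us indicate what is borrowed. The objects and the orders are those of
\cite{PS}, and so are the outlines of Proposition \ref{filt}, Lemma
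\ref{interval} and Corollary \ref{blocks}. Lemma \ref{tensor} is a result of
\cite{PStyr}. We reprove it by means of the exactness of coinvariants on
integrable modules, which is dual to an injectivity statement of \cite{PS1}. For
Dynkin Borel subalgebras, exact functors to categories $\cO$ of finite rank are
used in \cite{CL} and \cite{CP}.

\section{The Set-Up}

We work over $\CC$. Let $V$ have a basis $\{v_a\}$ indexed by the nonzero
integers, ordered by $1\prec2\prec\dots\prec-2\prec-1$, and let $V_*$ be the span
of the dual basis. The Lie algebra $\fg$ consists of the finitary matrices which
are traceless, or which preserve the symmetric or antisymmetric form with
$(v_i,v_{-i})=1$ for $i>0$ and $(v_a,v_b)=0$ for $a+b\ne0$. Its diagonal, upper
triangular and strictly upper triangular subalgebras are $\fh$, $\fb$ and $\fn$.
Up to an automorphism, $\fb$ is the perfect Borel subalgebra fixed in \cite{PS}.

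Let $\varepsilon_a$ be the weight of $v_a$, and put
$\varepsilon'_i=-\varepsilon_{-i}$ for $i>0$. Thus $\varepsilon'_i=\varepsilon_i$
for $\oi$ and $\spi$. The positive roots are the \emph{finite} roots
$\varepsilon_i-\varepsilon_j$, $\varepsilon'_i-\varepsilon'_j$ ($0<i<j$) and the
roots $\varepsilon_i+\varepsilon'_j$ ($i\neq j$ for $\oi$). Let $\Lambda$ be the
complex span of the $\varepsilon_a$, the set of \emph{eligible} weights. For
$\sli$, a weight $\lambda=\sum_{i>0}(\lambda_i\varepsilon_i+\lambda'_i\varepsilon'_i)$
has two \emph{rows}, $(\lambda_i)$ and $(\lambda_i')$. In the other cases
$\lambda=\sum_{i>0}\lambda_i\varepsilon_i$ has one row. The numbers $\lambda_i-i$
are the \emph{shifted entries} of the row $(\lambda_i)$. By $\Lambda_n$ we denote
the set of weights whose rows vanish beyond position $n$.

For $n\geq1$ we use the following subalgebras; a bar denotes the opposite
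subalgebra.
\begin{itemize}
\item $\ft_n\simeq\fg$ consists of the matrices supported on the indices $|a|>n$.
The corresponding finitary group $SL$, $SO$ or $Sp$ is $T_n$.
\item $\fk_n$ is spanned by $\fh$ and the matrices supported on the indices
$|a|\le n$, and $\fs_n\subset\fk_n$ is spanned by $\fh$ and the root spaces of the
finite roots of $\fk_n$, positive and negative.
\item $\fp_n=\fb+\ft_n$ has Levi part $\fl_n=\fh+\ft_n$ and nilradical $\fm_n$.
\item $\fq_n=\fb+\fs_n$ has Levi part $\fs_n$ and nilradical $\fu_n$, the span of
the remaining positive root spaces.
\end{itemize}
The dot action of the Weyl group $\cW_n$ of $\fs_n$ permutes the first $n$ shifted
entries of each row. The element $z_n=\sum_{i=1}^n(n+1-i)(E_{i,i}-E_{-i,-i})$ is
central in $\fl_n$ and has positive integer eigenvalues on $\fm_n$.

The category $\OLA$ consists of the $\fg$-modules $M$ such that
\begin{enumerate}[(i)]
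\item each vector of $M$ is killed by some $\ft_n$;
\item $\fh$ acts semisimply on $M$;
\item each element of $\fn$ acts locally nilpotently on $M$.
\end{enumerate}
Condition (i) is the large annihilator condition: equivalently, each vector is
killed by the derived algebra of the centralizer of a finite-dimensional
subalgebra. It forces all weights to be eligible. Condition (iii) holds whenever
all weights arise from finitely many weights by subtracting positive roots, since
each element of $\fn$ lies in some $\fm_n$ and so raises the eigenvalues of $z_n$.
Being closed under subquotients and direct sums, $\OLA$ is a Grothendieck
category. The multiplicity $[M:L]$ of a simple module $L$ is the supremum, over
all finite chains of submodules of $M$, of the number of quotients isomorphic to
$L$.

For a $\fg$-module $X$, let $\Phi(X)$ be the submodule spanned by the weight
vectors which are killed by some $\ft_n$. The modules
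$$M_n(\lambda)=\Ind_{\fp_n}^{\fg}\CC_\lambda\quad(\lambda\in\Lambda_n),\qquad
W(\lambda)=\Phi(\Coind_{\bar\fb}^{\fg}\CC_\lambda)\quad(\lambda\in\Lambda)$$
belong to $\OLA$, and so does the simple quotient $L(\lambda)$ of $M_n(\lambda)$.
We write $M_{\fs_n}(\lambda)$ and $L_{\fs_n}(\lambda)$ for the Verma and simple
modules over $\fs_n$, and set
$$m(\lambda,\nu)=[M_{\fs_n}(\lambda):L_{\fs_n}(\nu)]\quad\text{for }n\gg0 .$$
By Corollary \ref{count} this Kazhdan--Lusztig multiplicity does stabilize, and it
equals $[M_n(\lambda):L(\nu)]$ for large $n$.

Let $\Pi$ be the set of all pairs $(i,j)$ of positive integers for $\sli$, of those
with $i\le j$ for $\oi$, and of those with $i<j$ for $\spi$. Define $c(\gamma)$ by
\begin{equation}\label{c}
\sum_\gamma c(\gamma)e^\gamma=\prod_{(i,j)\in\Pi}(1-e^{-\varepsilon_i-\varepsilon_j'})^{-1}.
\end{equation}
The identities of Cauchy and Littlewood \cite[I.4, I.5]{Md} express $c(\gamma)$
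through Kostka numbers, as in \cite{PS}. For $\sli$ one has
$c(\gamma)=\sum_\pi K(\pi,(-\gamma_i))K(\pi,(-\gamma'_i))$, the sum being over all
partitions. For $\oi$ and $\spi$ one has $c(\gamma)=\sum_\pi K(\pi,-\gamma)$, where
$\pi$, respectively its conjugate, has even parts.

We write $\nu\le_{fin}\lambda$ if $\lambda-\nu$ is a (possibly empty) sum of finite
positive roots and $\lambda\in\cW_n\cdot\nu$ for some $n$. The relation $\le_{inf}$
is generated transitively by $\le_{fin}$ and by the inequalities
$\lambda+\gamma\le_{inf}\lambda$ for $c(\gamma)\ne0$.

\begin{theorem}[Penkov--Serganova]\label{main}\leavevmode
\begin{enumerate}[(a)]
\item The simple objects of $\OLA$ are the $L(\lambda)$, $\lambda\in\Lambda$.
Finitely generated objects have finite length.
\item The injective hull $I(\nu)$ of $L(\nu)$ has a finite filtration which starts
with $W(\nu)$ and whose quotients are modules $W(\lambda)$, each occurring
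$m(\lambda,\nu)$ times.
\item $[W(\lambda):L(\nu)]=\sum_\gamma c(\gamma)\,m(\lambda+\gamma,\nu)<\infty$.
\item The relation $\le_{inf}$ is an interval-finite partial order on $\Lambda$.
With this order, $\OLA$ is a highest weight category with standard objects
$W(\lambda)$.
\end{enumerate}
\end{theorem}

Besides the PBW theorem, complete reducibility and Witt's theorem, the proof uses
three classical facts. The first applies to $\fs_n$ and $\fk_n$, each of which is
the sum of its center and a finite-dimensional semisimple Lie algebra.
\begin{itemize}
\item[(O)] Objects of a category $\cO$ have finite length and decompose according
to central characters. Two highest weights give the same central character exactly
when they are conjugate under the dot action. The injective hull of the simple
module with highest weight $\nu$ has a finite dual Verma flag starting with the
weight $\nu$, and the multiplicities in this flag obey BGG reciprocity
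\cite[Chapters 1 and 3]{H}.
\item[(C)] The highest weights of the $\mathfrak{gl}(d)$-module
$\Sym((\CC^d)^{\oplus n})$ are partitions with at most $n$ parts (Cauchy's formula
\cite[I.4]{Md}).
\item[(W)] For $d>r$, the invariants of $r$ vectors and $r$ covectors under
$SL(d)$, or of $r$ vectors under $SO(d)$ or $Sp(d)$, form a polynomial algebra
freely generated by the pairings indexed by $(i,j)\in\Pi$, $i,j\le r$
\cite[Chapters II and VI]{W}.
\end{itemize}

\section{An exact functor on $\OLA$}

By (iii) and the PBW theorem, an object $M$ of $\OLA$ is a union of objects of
category $\cO$, both over $\fk_n$ and over $\fs_n$. Consider the $\fs_n$-module of
coinvariants
$$J_nM=M/\bar\fu_nM.$$
On unions of objects of category $\cO$ for $\fs_n$, let $\pr_\nu$ denote the
projection to the summand with the generalized central character of
$L_{\fs_n}(\nu)$.

Call $\nu$ \emph{$n$-stable} if $\nu\in\Lambda_n$ and the first $n$ shifted entries
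of each row have real part at least $-n$. An $n$-stable weight is $(n+1)$-stable,
and every eligible weight is $n$-stable for large $n$.

\begin{proposition}\label{exact}
If $\nu$ is $n$-stable, the functor $\pr_\nu J_n$ is exact on $\OLA$.
\end{proposition}

\begin{proof}
We have $J_nM=\varinjlim_N M/(\bar\fu_n\cap\fk_N)M$, and direct limits are exact.
So we fix $N>n$, put $\bar\fu=\bar\fu_n\cap\fk_N$, and show that
$\pr_\nu(M/\bar\fu M)$ is exact in $M$.

Let $\chi$ be the central character of $\fk_N$ for the highest weight $\nu$, and
let $M'$ be the corresponding summand of $M$. A central element $\zeta$ of
$U(\fk_N)$ is congruent modulo $\bar\fu U(\fk_N)$ to a central element of
$U(\fs_n)$, and the latter acts on $L_{\fs_n}(\nu)$ by $\chi(\zeta)$. Therefore
$\pr_\nu(M/\bar\fu M)=\pr_\nu(M'/\bar\fu M')$.

The element $z=z_N-z_{n-1}$, where $z_0=0$, is central in $\fs_n$ and has positive
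integer eigenvalues on $\fu_n\cap\fk_N$. Each row of the half-sum $\rho_N$ of the
positive roots of $\fk_N$ has entries $N+\delta-i$ for $i\le N$, where
$\delta=\frac12,0,1$ for $\sli,\oi,\spi$. Since $\nu$ is $n$-stable, reordering the
first $n$ entries makes each row of $\re(\nu+\rho_N)$ weakly decreasing and
nonnegative. Thus $\re(\nu+\rho_N)$ is $\cW_n$-conjugate to a dominant weight of
$\fk_N$. As $z$ is dominant and $\cW_n$-invariant,
$$\re\,\big(w(\nu+\rho_N)\big)(z)\le\re\,(\nu+\rho_N)(z)$$
for all $w$ in the Weyl group of $\fk_N$. By (O), the eigenvalues of $z$ on $M'$
have real part at most $\re\nu(z)$. Hence $\nu(z)$ is not an eigenvalue of $z$ on
$\bar\fu M'$, and $\pr_\nu(\bar\fu M')=0$. We obtain
$$\pr_\nu(M/\bar\fu M)\simeq\pr_\nu M'.$$
The right-hand side is a functorial direct summand of $M$, so it is exact in $M$.
\end{proof}

\begin{lemma}\label{hw}
If $M$ is generated by a highest weight vector $x$ of weight $\lambda$, then
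$J_nM\simeq U(\fs_n)x$. In particular, $J_nL(\lambda)\simeq L_{\fs_n}(\lambda)$, and
$J_nM_r(\lambda)\simeq M_{\fs_n}(\lambda)$ for $r\ge n$.
\end{lemma}

\begin{proof}
We have $M=U(\bar\fu_n)U(\fs_n)x$. No weight of $\bar\fu_nM$ is congruent to
$\lambda$ modulo the roots of $\fs_n$, as one sees by evaluating on $z_N-z_{n-1}$
for large $N$. So $M=U(\fs_n)x\oplus\bar\fu_nM$. Since $\fu_n$ kills $U(\fs_n)x$,
any $\fs_n$-singular vector in $U(\fs_n)x$ is $\fg$-singular. This gives the claim
for $L(\lambda)$. The claim for $M_r(\lambda)$ holds because
$\bar\fn\cap\fs_n\subset\bar\fm_r$.
\end{proof}

\section{$\OLA$: simple objects and finite length}

\subsection{Filtrations by highest weight modules}

\begin{lemma}\label{tensor}
Let $X\neq0$ be a subquotient of a finite direct sum $Y$ of modules
$V^{\otimes p}\otimes V_*^{\otimes q}$. Then $X$ contains a nonzero vector killed by
$\fn$, and $X$ has finite length.
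\end{lemma}

\begin{proof}
Take $N$ greater than all the numbers $p+q$. The eigenspace $X'$ of $z_N$ in $X$
with the largest eigenvalue is a $\ft_N$-module killed by $\fm_N$. A weight $\beta$
of $X'$ has fewer than $N$ nonzero entries, so its rows all vanish at some position
$i\le N$. For $|a|>N$, both $\varepsilon_i-\varepsilon_a$ and
$\varepsilon_a-\varepsilon_{-i}$ are roots of $\fm_N$. By
$\mathfrak{sl}(2)$-theory, $\beta$ is nonnegative on their coroots, and this forces
$\beta\in\Lambda_N$. So $\ft_N$ acts trivially on $X'$, and $X'$ is killed by
$\fm_N+\ft_N\supset\fn$.

The algebra $\ft_N$ is a union of finite-dimensional simple subalgebras which act
semisimply on $Y$. Hence $X\mapsto X/\ft_NX$ is exact on subquotients of $Y$, and
$X'$ embeds into $X/\ft_NX$. The length of $Y$ is therefore at most
$\dim Y/\ft_NY$. This dimension is finite, because $T_N$ acts trivially on
$Y/\ft_NY$ and the monomials in the basis vectors lie in finitely many
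$T_N$-orbits.
\end{proof}

\begin{proposition}\label{filt}
A finitely generated object $M$ of $\OLA$ has a finite filtration whose quotients
are homomorphic images of modules $M_r(\lambda)$. In particular, each simple object
is some $L(\lambda)$.
\end{proposition}

\begin{proof}
We may assume that $M$ is generated by a weight vector $x$ with $\ft_nx=0$. As
$U(\fk_{2n})x$ lies in category $\cO$, there is $K$ such that $y^Kx=0$ for all
$y\in\fn\cap\fk_{2n}$.

An element $y\in\fm_n$ consists of a block in $\fk_n$ together with $n$ vectors and
$n$ covectors for $\ft_n$; for $\oi$ and $\spi$ the vectors determine the
covectors. These lie in a nondegenerate subspace (for $\sli$, in a dual pair of
subspaces) of dimension $2n$. By Witt's theorem, $y$ is $T_n$-conjugate to an
element of $\fm_n\cap\fk_{2n}$. The annihilator of $x$ in $U(\fg)$ is stable under
$\operatorname{ad}\ft_n$, hence under $T_n$. Consequently $y^Kx=0$ for all
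$y\in\fm_n$.

The powers of the elements of $\fm_n$ span $U(\fm_n)$. So $E=U(\fp_n)x=U(\fm_n)x$
is a quotient of $\bigoplus_{k<K}\Sym^k(\fm_n)$ as a $\ft_n$-module. By Lemma
\ref{tensor}, applied to $\ft_n$, the $\fp_n$-module $E$ has a finite composition
series. In each of its factors the top eigenspace of $z_n$ is killed by $\fm_n$ and,
by the same lemma, contains a weight vector killed by $\fn\cap\ft_n$. Applying
$U(\fg)$ to this series, we obtain a filtration of $M$ whose nonzero quotients are
highest weight modules. By (i), their generators are killed by some $\ft_r$.
\end{proof}

\subsection{Multiplicities in parabolically induced modules}

\begin{corollary}\label{count}
Let $\nu$ be $n$-stable. Then $[M:L(\nu)]\le[J_nM:L_{\fs_n}(\nu)]$ for all
$M\in\OLA$, with equality if $M$ has finite length. In particular, if $r\geq n$ and
$M_r(\lambda)$ has finite length, then
\begin{equation}\label{KL}
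[M_r(\lambda):L(\nu)]=[M_{\fs_n}(\lambda):L_{\fs_n}(\nu)].
\end{equation}
\end{corollary}

\begin{proof}
Apply the exact functor $\pr_\nu J_n$ to a chain of submodules, and use Lemma
\ref{hw}.
\end{proof}

\begin{proposition}\label{length}
Each module $M_n(\lambda)$ has finite length.
\end{proposition}

\begin{proof}
Suppose that $[M_n(\lambda):L(\nu)]\ne0$, and choose $r\ge2n$ such that $\nu$ is
$r$-stable. By Lemma \ref{hw}, $J_rM_n(\lambda)$ is an $\fs_r$-module of highest
weight $\lambda$. Corollary \ref{count} shows that $L_{\fs_r}(\nu)$ is one of its
constituents and that $[M_n(\lambda):L(\nu)]<\infty$. In particular,
$\nu\in\cW_r\cdot\lambda$.

Over $\fl_n\cap\fs_r$ we have
$J_rM_n(\lambda)\simeq\Sym(\bar\fm_n\cap\fs_r)\otimes\CC_\lambda$. The roots of
$\bar\fm_n\cap\fs_r$ outside $\Lambda_n$ are $\varepsilon_j-\varepsilon_i$ and
$\varepsilon'_j-\varepsilon'_i$ for $i\le n<j\le r$. For each row they give $n$
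copies of the natural module of $\mathfrak{gl}(r-n)$. By (C), the entries of each
row of $\nu$ beyond position $n$ form a partition with at most $n$ parts. Hence
$\nu\in\Lambda_{2n}$, and so $\nu$ lies in the finite set $\cW_{2n}\cdot\lambda$.

Thus $\sum_\nu[M_n(\lambda):L(\nu)]$ is finite. Since every nonzero module has a
simple subquotient, this sum bounds the length of any chain of submodules.
\end{proof}

Propositions \ref{filt} and \ref{length} prove Theorem \ref{main}(a). Moreover,
\eqref{KL} now holds whenever $\nu$ is $n$-stable, $r\ge n$ and
$\lambda\in\Lambda_r$. Its two sides are therefore independent of $n$ and $r$, and
both equal $m(\lambda,\nu)$. In particular, for $n$-stable $\nu$,
\begin{equation}\label{link}
m(\nu,\nu)=1,\qquad m(\lambda,\nu)\neq0\ \Longrightarrow\
\lambda\in\cW_n\cdot\nu\ \text{ and }\ \nu\le_{fin}\lambda .
\end{equation}

\begin{remark}
The proof of \cite[Lemma 4.15]{PS} uses only that $\nu$ is linked to $\lambda$ and
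dominant for $\ft_n$. For $n=1$ and $\lambda=0$, all the weights
$-k\varepsilon_1+\varepsilon_2+\dots+\varepsilon_{k+1}$ have these two properties,
so a further bound such as (C) is needed.
\end{remark}

\section{The highest weight structure of $\OLA$}

\subsection{Injective hulls}
Let $E$ belong to category $\cO$ for $\fs_n$. We let $\bar\fu_n$ act on $E$ by zero
and set $G_nE=\Phi(\Coind_{\bar\fq_n}^\fg E)$. The weights of $G_nE$ arise from
those of $E$ by subtracting positive roots, so $G_nE\in\OLA$. Frobenius reciprocity
gives
\begin{equation}\label{adj}
\Hom_\fg(M,G_nE)=\Hom_{\fs_n}(J_nM,E)\qquad\text{for }M\in\OLA .
\end{equation}
If $E$ is the dual Verma module with highest weight $\lambda\in\Lambda$, then
$G_nE\simeq W(\lambda)$, because both modules represent the functor
$M\mapsto\Hom_{\bar\fb}(M,\CC_\lambda)$ on $\OLA$.

Suppose that the weights of $E$ lie in $\Lambda_n$, and let $r\ge n$. Then $E$
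becomes a module over the parabolic subalgebra $\bar\fq_n+\ft_r$, with $\ft_r$
acting by zero.

\begin{lemma}\label{G}\leavevmode
\begin{enumerate}[(a)]
\item The $\ft_r$-invariants of $\Coind_{\bar\fq_n}^\fg E$ lie in the submodule
$\Coind_{\bar\fq_n+\ft_r}^\fg E$. Likewise, for $\lambda\in\Lambda_r$, the
$\ft_r$-invariants of $\Coind_{\bar\fb}^\fg\CC_\lambda$ lie in
$\Coind_{\bar\fp_r}^\fg\CC_\lambda$.
\item The functor $G_n$ is exact on modules with weights in $\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In both cases an invariant is a linear map $f$ on $U(\fg)$ which vanishes on
$U(\fg)\ft_r$ and on $(\bar\fb\cap\ft_r)U(\fg)$. So $f$ vanishes on
$[\bar\fb\cap\ft_r,U(\fg)]$. This space equals $[\ft_r,U(\fg)]$, since a
finite-dimensional module has the same coinvariants under a semisimple Lie algebra
as under a Borel subalgebra. Hence $f$ vanishes on $\ft_rU(\fg)$, as required.

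(b) Put $U=U(\fu_n\cap\fm_r)$, with the adjoint action of $\fl_r$. By the PBW
theorem, $\Coind_{\bar\fq_n+\ft_r}^\fg E\simeq\Hom_\CC(U,E)$ over $\fl_r$. By (a),
$(G_nE)^{\ft_r}$ is therefore the span of the weight vectors in
$\Hom_\CC(U/[\ft_r,U],E)$. This span is exact in $E$, as exact sequences of weight
modules split over $\fh$. It remains to take the union over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\nu$ be $n$-stable, and let $E$ be the injective hull of $L_{\fs_n}(\nu)$ in
category $\cO$. Its weights lie in $\Lambda_n$. By \eqref{adj} and Proposition
\ref{exact}, the functor $\Hom_\fg(\cdot,G_nE)=\Hom_{\fs_n}(\pr_\nu J_n(\cdot),E)$
is exact on objects of finite length. Every object of $\OLA$ is a union of such
objects, so $G_nE$ is injective by Zorn's lemma. By \eqref{adj} and Lemma \ref{hw},
its socle is $L(\nu)$. Hence $G_nE=I(\nu)$. By Lemma \ref{G}(b), $G_n$ turns the
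dual Verma flag of $E$ into a filtration which starts with $W(\nu)$, and in which
$W(\lambda)$ occurs $[M_{\fs_n}(\lambda):L_{\fs_n}(\nu)]=m(\lambda,\nu)$ times.
\end{proof}

\subsection{Multiplicities in standard objects}
For $\lambda\in\Lambda_r$ put $W_r(\lambda)=\Phi(\Coind_{\bar\fp_r}^\fg\CC_\lambda)$.
By Lemma \ref{G}(a), $W(\lambda)$ is the increasing union of these submodules. We
compare $W_r(\lambda)$ with
$$Y_r(\lambda)=\bigoplus_{\gamma\in\Lambda_r}M_r(\lambda+\gamma)^{\oplus c(\gamma)}.$$

\begin{lemma}\label{levi}
The modules $W_r(\lambda)$ and $Y_r(\lambda)$ are isomorphic over $\fl_r$.
\end{lemma}

\begin{proof}
Symmetrization gives
$\Coind_{\bar\fp_r}^\fg\CC_\lambda\simeq\Sym(\fm_r)^*\otimes\CC_\lambda$ over
$\fl_r$. The eigenvalues of $z_r$ on $\Sym^k(\fm_r)$ are at least $k$, so a weight
vector of $\Sym(\fm_r)^*$ has bounded degree and is a polynomial function on
$\fm_r$. Thus $W_r(\lambda)\simeq B\otimes\CC_\lambda$, where $B$ is spanned by the
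polynomial functions on $\fm_r$ which are weight vectors and are killed by some
$\ft_N$, $N\ge r$.

The algebra $B$ contains the algebra $A$ generated by the matrix entries $y_{a,b}$,
and $A\simeq\Sym(\bar\fm_r)$ via the trace form. It also contains the pairings
$$p_{ij}(y)=\sum_{|a|>r}y_{i,a}\,y_{a,-j},\qquad (i,j)\in\Pi,\quad i,j\le r,$$
of the vectors and covectors that make up $y\in\fm_r$. The function $p_{ij}$ is
$\ft_r$-invariant of weight $-\varepsilon_i-\varepsilon'_j$. We claim that $B$ is
the polynomial algebra over $A$ in the $p_{ij}$.

Let $f\in B$ be killed by $\ft_N$, and let $A_N\subset A$ be generated by the
$y_{a,b}$ with $|a|,|b|\le N$. For $N'>N+r$, apply (W) to the subgroup of $T_N$
supported on the indices $N<|a|\le N'$. It shows that the restriction of $f$ to
$\fm_r\cap\fk_{N'}$ is, in a unique way, a polynomial over $A_N$ in the sums
$\sum_{|a|>N}y_{i,a}y_{a,-j}$. These sums differ from the $p_{ij}$ by elements of
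$A_N$, so they may be replaced by the $p_{ij}$. By uniqueness, the polynomial does
not depend on $N'$, and the $p_{ij}$ are algebraically independent over each $A_N$.
This proves the claim.

Hence $W_r(\lambda)\simeq\Sym(\bar\fm_r)\otimes\CC[p_{ij}]\otimes\CC_\lambda$. By
\eqref{c}, a weight $\gamma\in\Lambda_r$ has multiplicity $c(\gamma)$ in
$\CC[p_{ij}]$. Finally,
$M_r(\lambda+\gamma)\simeq\Sym(\bar\fm_r)\otimes\CC_{\lambda+\gamma}$ over $\fl_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We first show that $W_r(\lambda)$ and $Y_r(\lambda)$ have the same multiplicities
over $\fg$. Fix $k\ge0$, put $D=\{\lambda(z_r)-j\mid j=0,\dots,k\}$, and let $X_D$
denote the sum of the eigenspaces of $z_r$ in a module $X$ with eigenvalues in $D$.

Let $X$ be $W_r(\lambda)$ or $Y_r(\lambda)$. The eigenvalues of $z_r$ on $X$ lie in
$\lambda(z_r)-\mathbb Z_{\ge0}$, and $X_D$ has finite length over $\fl_r$ by Lemmas
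\ref{levi} and \ref{tensor}. So $U(\fg)X_D$ is finitely generated, hence of finite
length, and $(X/U(\fg)X_D)_D=0$. In the Grothendieck group of $\fl_r$-modules of
finite length we thus have a finite sum
$$[X_D]=\sum_{\nu(z_r)\in D}[X:L(\nu)]\,[L(\nu)_D].$$
The classes $[L(\nu)_D]$ arising from the two choices of $X$ are linearly
independent. Indeed, if $\nu$ is maximal among the weights in a relation, then
$L(\nu)_D$ has a composition factor with $\nu$ as a weight, and no other term does.
By Lemma \ref{levi} the left-hand side is the same for both choices of $X$. As $k$
is arbitrary, all multiplicities agree.

Now take $r$ so large that $\lambda\in\Lambda_r$ and $\nu$ is $r$-stable. By
\eqref{KL},
$$[W_r(\lambda):L(\nu)]=[Y_r(\lambda):L(\nu)]
=\sum_{\gamma\in\Lambda_r}c(\gamma)\,m(\lambda+\gamma,\nu).$$
By \eqref{link}, $m(\lambda+\gamma,\nu)\ne0$ for only finitely many $\gamma$, and
all of them lie in $\Lambda_r$. It remains to take the union over $r$.
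\end{proof}

\subsection{The partial order and the blocks}

\begin{lemma}\label{interval}
The relation $\le_{inf}$ is an interval-finite partial order.
\end{lemma}

\begin{proof}
If $\nu\le_{inf}\lambda$, all initial partial sums of the rows of $\lambda-\nu$ are
nonnegative integers. Hence $\le_{inf}$ is antisymmetric, and an interval has finite
intersection with each $\Lambda_n$. Choose $n$ such that $\nu$ is $n$-stable and
$\lambda\in\Lambda_n$. It suffices to show that any chain of generating relations
ascending from $\nu$ to $\lambda$ lies in $\Lambda_n$. We assume that the chain lies
in $\Lambda_N$ with $N>n$, and prove that it lies in $\Lambda_{N-1}$.

Fix a row, and call a shifted entry \emph{high} if its real part exceeds $-N$. For
$\nu$, the first $N-1$ shifted entries are high and the $N$-th equals $-N$. A step
$\le_{fin}$ permutes the first $N$ shifted entries and does not increase the $N$-th,
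so it preserves this state. A step of the other kind adds nonnegative integers to
the entries, so it either preserves the state or makes all $N$ entries high. In the
latter case they stay high under all later steps, which is impossible because the
$N$-th shifted entry of $\lambda$ is $-N$. Thus the $N$-th entry of the row is zero
throughout the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
We check the conditions of \cite[Definition 3.1]{CPS}. By (a), the Grothendieck
category $\OLA$ is locally artinian, and its simple objects are indexed by the poset
$\Lambda$, which is interval-finite by Lemma \ref{interval}. By (b) and
\eqref{link}, $W(\nu)$ has socle $L(\nu)$, and $I(\nu)/W(\nu)$ has a finite
filtration by modules $W(\lambda)$ with $\lambda>_{inf}\nu$. A nonzero term in (c)
requires $\nu\le_{fin}\lambda+\gamma\le_{inf}\lambda$. So
$[W(\lambda):L(\lambda)]=1$, and every other constituent $L(\nu)$ of $W(\lambda)$
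has $\nu<_{inf}\lambda$. Finally, since $W(\nu)$ has socle $L(\nu)$, we have
$\dim\Hom_\fg(W(\lambda),W(\nu))\le[W(\lambda):L(\nu)]<\infty$.
\end{proof}

\begin{corollary}\label{blocks}
The blocks of $\OLA$ correspond to the cosets of the root lattice in $\Lambda$.
\end{corollary}

\begin{proof}
Every object splits according to these cosets. For $(i,j)\in\Pi$, the indecomposable
module $W(\lambda)$ has the constituents $L(\lambda)$ and
$L(\lambda-\varepsilon_i-\varepsilon'_j)$, and the weights
$\varepsilon_i+\varepsilon_j'$ generate the root lattice.
\end{proof}

\section{Other Borel subalgebras}

An arbitrary splitting Borel subalgebra $\fb'=\fh'\oplus\fn'$ of $\fg$ consists of
the elements which are upper triangular in some linearly ordered basis $\{v'_a\}$ of
$V$. For $\sli$ the dual basis spans $V_*$. In the other cases the form pairs $v'_a$
only with $v'_{-a}$, for an order-reversing involution $a\mapsto-a$, and
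$(v'_a,v'_{-a})=1$ for $a\preceq-a$. The involution has a fixed point if the root
system is $B_\infty$. Conditions (i)--(iii) with $\fh'$ and $\fn'$ define a category
$\OLA_{\fb'}$. Let $A_n$ be the set of indices with fewer than $n$ predecessors or
fewer than $n$ successors. The subalgebra $\fb'$ is \emph{ideal} if $|A_n|=2n$ for
all $n$.

The next result is the universality of $\OLA$ established in \cite[Section 3]{PS}.
The first step of our proof is taken from there, and the second is a group version
of the density argument of \cite{PS2}.

\begin{theorem}
The category $\OLA_{\fb'}$ is equivalent to a full subcategory of $\OLA$, and to
$\OLA$ itself if $\fb'$ is ideal.
\end{theorem}

\begin{proof}
By an automorphism of $V$ we mean one which preserves $V_*$, respectively the form.
Let $\widehat T'_n$ be the group of all automorphisms which fix $v'_a$ and its dual
vector for each $a\in A_n$. Let $\ft'_n$ and $T'_n\subset\widehat T_n'$ be the
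analogues of $\ft_n$ and $T_n$ supported outside $A_n$. For $M\in\OLA_{\fb'}$, let
$M^n$ be the largest submodule on which the elements of $\ft'_n$ act locally
finitely. The group $T'_n$ acts on $M^n$; for $\oi$, the action of the spin group
descends to $T_n'$ because of (i).

\emph{Step 1: $M=\bigcup_nM^n$.} A vector $x\in M$ is killed by the subalgebra
$\fg_C$ supported on some cofinite set $C$ of indices, so $\fg_C$ acts locally
finitely on $U(\fg)x$. The elements of $\fg$ acting locally finitely on a module
form a subalgebra \cite{Fe,K}. The subalgebra generated by $\fb'$ and $\fg_C$
contains $\ft'_n$ as soon as $A_n$ contains the finitely many indices which precede
or follow all of $C$. To see this, restrict to a large finite set of indices with
both ends in $C$: there every simple root occurs in some root of $\fg_C$.

\emph{Step 2: $\widehat T'_n$ acts on $M^n$.} Let $\sigma\in\widehat T'_n$ and
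$x\in M^n$, and take $C$ as above, disjoint from $A_n$. By Witt's theorem, some
$\tau\in T'_n$ agrees with $\sigma$ on the basis vectors and dual vectors indexed
outside $C$. Put $\sigma x=\tau x$. Two choices of $\tau$ differ by an element of
the group of $\fg_C$, which fixes $x$. So this is a well-defined action. It commutes
with $\fg$-homomorphisms and satisfies $\sigma(yx)=(\sigma y\sigma^{-1})\sigma x$
for $y\in\fg$, since the action of $T'_n$ has these properties.

\emph{Step 3: the functor.} Nondegenerate pairings, or forms of a given symmetry, in
countable dimension are all isomorphic \cite{Mac}. So we can choose an automorphism
$\sigma_n$ which, for $i\le n$, sends $v_i$ and $v_{-i}$ to the $i$-th first and the
$i$-th last vector of $\{v_a'\}$ whenever these exist, and likewise for the dual
vectors. Let $F_nM$ be the space $M^n$ on which $y\in\fg$ acts as
$\sigma_ny\sigma_n^{-1}$. It satisfies (i).

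If $y\in\fh$ or $y\in\fn$, the block of $\sigma_ny\sigma_n^{-1}$ outside $A_n$ is
diagonalizable or nilpotent, and an element of $T'_n$ makes it diagonal or strictly
upper triangular. Thus $\sigma_ny\sigma_n^{-1}$ is $T'_n$-conjugate to an element of
$\fh'$ or $\fn'$. This gives (iii) for $F_nM$. It also gives (ii), because each
vector is killed by a subspace of finite codimension in $\fh$. The element
$\sigma_{n+1}\sigma_n^{-1}\in\widehat T'_n$ defines an embedding
$F_nM\to F_{n+1}M$, and we set $FM=\varinjlim F_nM\in\OLA$.

The submodule $F_nM$ is the locally finite part of $FM$ for
$\sigma_n^{-1}\ft'_n\sigma_n$. By Step 2, a homomorphism $FM\to FN$ is therefore the
same as a family of homomorphisms $M^n\to N^n$ compatible with the inclusions. By
Step 1, $F$ is fully faithful. If $\fb'$ is ideal, the two bases play symmetric
roles, and the same construction with the $\sigma_n^{-1}$ gives a quasi-inverse of
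$F$.
\end{proof}

\end{document}
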